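\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{{\mathbb{Z}}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\SS{{\mathcal S}}
\def\aut{\operatorname{Aut}}
\def\id{\operatorname{id}}

\begin{document}

\title{Recognizing the Weyl Group of the Cuntz Algebra\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a unitary in the Cuntz algebra $\O_n$ which is a sum of $r$ words in the generators and their adjoints. A necessary and sufficient combinatorial condition is given for the endomorphism $\lambda_u$ to be an automorphism of the whole of $\O_n$. This solves a problem left open by Conti, Hong and Szyma\'nski. Both invertibility of $\lambda_u$ and invertibility of its restriction to the diagonal are shown to be decidable in time polynomial in $r$, and both problems are $\mathsf P$-complete for every $n\geq2$. The algorithm does not construct the inverse, which requires words of length $2^{\Theta(r)}$ in the worst case. The criterion and the algorithm extend to graph algebras, where they answer two questions of Johansen, S{\o}rensen and Szyma\'nski.
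\end{abstract}

\noindent{\bf MSC 2020}: Primary 46L40, Secondary 37B10, 68Q17, 68Q45

\section{Introduction}

Take two lists $\alpha_1,\ldots,\alpha_r$ and $\beta_1,\ldots,\beta_r$ of non-empty words over $\{1,\ldots,n\}$, $n\geq2$, such that every infinite word begins with exactly one $\alpha_j$ and with exactly one $\beta_j$. These lists define a machine operating on an infinite word $x$. In one step, the machine replaces the initial segment $\alpha_j$ by $\beta_j$, and then detaches the first letter and prints it. Left to run forever, it prints an infinite word $\psi(x)$. We ask whether $x$ can always be recovered from $\psi(x)$, and how quickly this can be decided. Step by step simulation is too slow, because the machine may run for a time exponential in $r$ before it looks at the next letter of $x$.

In topological terms, $\psi$ is a continuous surjection of the Cantor set, and we ask if it is a homeomorphism. In operator algebraic terms, the two lists define a unitary $u=\sum_jS_{\alpha_j}S_{\beta_j}^*$ in the Cuntz algebra $\O_n$, \cite{Cun1}, and hence a {\em polynomial endomorphism} $\lambda_u$, with $\lambda_u(S_i)=uS_i$. The map $\psi$ is dual to the restriction of $\lambda_u$ to the diagonal MASA $\D_n$. So the question is whether $\lambda_u(\D_n)=\D_n$. This is necessary, but not sufficient, for $\lambda_u$ to be an automorphism of $\O_n$. The invertible polynomial endomorphisms form a copy of the Weyl group of $\O_n$, \cite{Cun2,CS}, and thus the {\bf invertibility problem} for $\lambda_u$ is the problem of recognizing the elements of this group.

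For permutative unitaries, where $|\alpha_j|=|\beta_j|$, both problems were solved by Conti and Szyma\'nski, \cite{CS}. The general case was taken up by Conti, Hong and Szyma\'nski. Their main result, \cite[Theorem 3.7]{CHS}, is a test for $\lambda_u(\D_n)=\D_n$ in terms of a graph whose vertices are subsets of $\{\alpha_1,\ldots,\alpha_r\}$. (As stated, this test needs a correction, see Example \ref{counter}, and we do not use it.) They left open the problem of finding an algorithm for invertibility on $\O_n$. Johansen, S{\o}rensen and Szyma\'nski, \cite{JSS}, gave a criterion for the diagonal in the wider setting of graph algebras, and showed that the resulting homeomorphisms are given by transducers. They too left the invertibility problem open, together with the question whether surjectivity on the $C^*$-algebra implies surjectivity on the Leavitt path algebra. Their procedure takes exponential time in the worst case, see Remark \ref{splitting}.

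\medskip
We prove the following, with no restriction on the polynomial unitary $u$.
\begin{itemize}
\item $\lambda_u$ is an automorphism of $\O_n$ if and only if $\lambda_u(\D_n)=\D_n$ and a certain graph with fewer than $r^2$ vertices has no closed paths, Theorem \ref{criterion}.
\item Both $\lambda_u(\D_n)=\D_n$ and $\lambda_u\in\aut(\O_n)$ can be decided in deterministic time polynomial in $r$, Theorem \ref{main}. Both problems are $\mathsf P$-complete for each $n\geq2$, Theorem \ref{complete}.
\item The unitary which induces $\lambda_u^{-1}$ can be written with words of length at most $r4^r$, Theorem \ref{criterion}. Exponential length is unavoidable for each $n\geq 2$, Theorem \ref{long}.
\end{itemize}

The graph condition in the first statement is a form of the strong synchronization used by Bleak, Cameron, Maissel, Navas and Olukoya to describe automorphisms of the Higman--Thompson groups, \cite{BCMNO}. Mere decidability for $\O_n$ can probably also be derived by combining their work with \cite{JSS}, although we have not found this recorded. Our main contribution is the polynomial time bound. Its proof relies on Je\.z's recompression technique, \cite{J1}, which he applied to automata with compressed labels in \cite{J2}, and on the popped sequences of I, \cite{I}. With these tools, we replace an automaton with exponentially many states by one with polynomially many states but infinitely many input letters. The letters come in a few families, each of which can be handled at once.

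The paper is arranged as follows. Section 2 fixes notation. In section 3, we express the problem for the diagonal in terms of rewriting of words. In section 4, we prove the invertibility criterion and give a formula for the inverse. In section 5, we show how to run the machine backwards along exponentially long words, and in section 6 we give the algorithm. Section 7 contains the lower bounds. In section 8, we extend the criterion and the algorithm to graph algebras and settle both questions from \cite{JSS}.

\section{Notation and preliminaries}

We write $W_n$ for the set of finite words over $\{1,\ldots,n\}$, including the empty word $\emptyset$, and $W_n^k$ for those of length $k$. The space of right infinite words is $X$. We write $\mu\prec\nu$ if $\mu$ is a prefix of $\nu$, possibly equal to it, and $\tilde\mu$ for $\mu$ without its first letter. A {\em factor} is a contiguous subword. A non-empty word is {\em primitive} if it is not a proper power. By the theorem of Fine and Wilf, \cite{FW}, a word with periods $p,q$ and of length at least $p+q$ has period $\gcd(p,q)$.

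The algebra $\O_n$ is generated by isometries $S_1,\ldots,S_n$ with $\sum_iS_iS_i^*=1$. For a word $\mu$, let $S_\mu$ be the corresponding product and $P_\mu=S_\mu S_\mu^*$. The projections $P_\mu$, $\mu\in W_n^k$, span $\D_n^k$, and all the $P_\mu$ together generate the MASA $\D_n$. We identify $\D_n$ with $C(X)$, so that $P_\mu$ is the characteristic function of the cylinder $\mu X$.

Let $\SS_n$ be the group of unitaries which are finite sums of words. We fix $u\in\SS_n$ and a presentation
$$ u=\sum_{(\alpha,\beta)\in\J}S_\alpha S_\beta^*, \qquad r=|\J|, $$
with all $\alpha,\beta$ non-empty. Let $\J_1$ be the set of the words $\alpha$, let $Q$ be the set of their proper prefixes, and let $\ell$ be the greatest length of an $\alpha$ or a $\beta$. The words $\alpha$ are the leaves of a full $n$-ary tree, and so are the words $\beta$. Each of these trees has $c=|Q|=(r-1)/(n-1)$ inner vertices. In particular, $n\leq r$ and $\ell\leq c<r$.

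Put $T_w=\lambda_u(S_w)$ for $w\in W_n$. Define continuous maps $f,t_1,\ldots,t_n:X\to X$ by
$$ f(\alpha x)=\tilde\beta x, \qquad t_i(\tilde\beta x)=\alpha x \qquad\text{for }(\alpha,\beta)\in\J,\ \beta=i\tilde\beta, $$
and let $t_w=t_{w_1}\circ\cdots\circ t_{w_k}$ for $w\in W_n^k$. Then $f\circ t_i=\id$, and $T_wT_w^*$ is the characteristic function of $t_w(X)$. Hence $\lambda_u$ acts on $C(X)$ as composition with the continuous surjection $\psi:X\to X$ determined by $\psi^{-1}(wX)=t_w(X)$. We have $\psi(t_w(x))=w\psi(x)$, and
$$ \lambda_u(\D_n)=\D_n \iff \psi\text{ is injective}. $$

The next lemma is a classical fact about definite automata, \cite{PRS}.

\begin{lemma}\label{definite}
Let $g_1,\ldots,g_n$ be maps from a set with $N$ elements to itself. If all sufficiently long compositions of these maps are constant, then so are all compositions of length at least $N-1$.
\end{lemma}
\begin{proof}
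Let $x\sim_ky$ if every composition of length $k$ takes the same value at $x$ and $y$. These equivalence relations increase with $k$, and $x\sim_{k+1}y$ if and only if $g_i(x)\sim_kg_i(y)$ for all $i$. So once two consecutive relations agree, all later ones do. Thus the number of classes drops at each step until it is $1$.
\end{proof}

A {\em (straight-line) program} with $s$ lines is a list $w_1,\ldots,w_s$ in which each entry is specified either as a letter or as the concatenation of two earlier entries. A word is {\em compressed} if it is given as a line of a program. Note that $|w_j|\leq2^{s-1}$. If $w_j$ is not a letter, then each of its factors is a concatenation of at most $2s$ earlier lines, found by descending through the program.

Exponents and positions are written in binary. The following tasks take polynomial time for compressed words, see \cite{Lo}: computing lengths, factors, powers and images under a substitution of letters, and listing the letters which occur, with a position of each. So do testing two compressed words for equality, \cite{Pl}, and finding the first or the last occurrence of one in the other, \cite{J1}. An {\em ultimately periodic point} $\zeta\nu^\infty\in X$ is always given by the uncompressed words $\zeta,\nu$. When the first $m$ letters of a point are to be computed, $m$ is given in unary.

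\section{The automorphisms of the diagonal}

In this section, we study $f$ by rewriting finite words, and we show that $\psi$ is injective as soon as the rewriting terminates and $\psi$ separates the cylinders $\alpha X$, $\alpha\in\J_1$.

A {\em table} is a finite set of rules $\eta\to\xi$, where the left sides $\eta$ are non-empty words whose cylinders partition $X$. It defines the map $\eta x\mapsto\xi x$ on $X$. This map is unchanged if we {\em split} a rule into the rules $\eta a\to\xi a$, $1\leq a\leq n$. A {\em step} takes a finite word $\eta\mu$ to $\xi\mu$. The proper prefixes of the left sides are {\em irreducible}, and every other word admits exactly one step. The maximal sequence of steps starting from a word is its {\em reduction}.

The following lemma and Lemma \ref{iterate} are versions of the translation of unary pushdown automata into programs, due to Chistikov and Majumdar, \cite{CM}.

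\begin{lemma}\label{reduce}
Consider a table with $r$ rules whose words have length at most $\ell$. For each left side, one can decide in polynomial time if its reduction is finite, and compute the following.
\begin{enumerate}
\item In the finite case: the last word of the reduction, and a program for the sequence of rules used. Here all words in the reduction have length at most $r\ell$.
\item In the infinite case: programs for $v,w$ such that the sequence of rules is $vw^\infty$.
\end{enumerate}
If all left sides have finite reductions, then so do all words.
\end{lemma}
\begin{proof}
If $\theta$ reduces to an irreducible word $q$ and $b$ is a letter, then the reduction of $\theta b$ passes through $qb$, which is either irreducible or a left side. So words may be reduced letter by letter, and this gives the last claim.

Call a left side settled once we have found its reduction to be finite. We try to settle $\eta$ by applying its rule $\eta\to\xi$ and then reducing $\xi$ letter by letter, using only the settled left sides. A success adds at most $\ell+1$ lines to a common program, and raises the greatest length of the words met so far by at most $\ell$. After at most $r$ successes, all attempts fail. Then each unsettled $\eta$ is taken by a known non-empty sequence of rules to a word beginning with an unsettled $\eta'$. Iterating the map $\eta\mapsto\eta'$, we obtain part 2.
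\end{proof}

The map $f$ has the table $\alpha\to\tilde\beta$, $(\alpha,\beta)\in\J$. We say that such a rule {\em prints} the first letter of $\beta$. We write $\xi\xrightarrow{w}\eta$ if the first $|w|$ steps in the reduction of $\xi$ print $w$ and lead to $\eta$. Since $S_\alpha=uS_\beta$, we then have
\begin{equation}\label{step}
S_\xi=T_wS_\eta \qquad\text{and}\qquad t_w(\eta x)=\xi x,\quad x\in X.
\end{equation}
We call $\J$ {\em terminating} if all reductions are finite. In that case, let $\rho(\xi)\in Q$ be the last word in the reduction of $\xi$, and let $o(\xi)$ be the word printed. For a letter $a$ we have
\begin{equation}\label{letter}
\rho(\xi a)=\rho(\rho(\xi)a), \qquad o(\xi a)=o(\xi)\,o(\rho(\xi)a).
\end{equation}
For $\alpha\in\J_1$ and $0\leq p\leq|o(\alpha)|$, let $\alpha^{(p)}$ be the word reached from $\alpha$ after $p$ steps. We put
$$ d=r\ell, \qquad L=\max_{\alpha\in\J_1}|o(\alpha)|, \qquad M=\sum_{\alpha\in\J_1}|o(\alpha)|. $$
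Thus $|\alpha^{(p)}|\leq d$ and $|o(\xi)|\leq|\xi|L$.

\begin{lemma}\label{terminate}
If $\J$ is not terminating, then $\psi$ is not injective. If $\J$ is terminating, then $L\leq4^{r-2}$.
\end{lemma}
\begin{proof}
If the reduction of $\xi$ prints an infinite word, then $\psi$ is equal to that word on all of $\xi X$, by (\ref{step}).

Suppose that $\J$ is terminating, and consider $N(\theta)=1+|o(\theta)|$ on the set of prefixes $\theta$ of the words $\tilde\beta$. There are at most $n(c-1)\leq2(r-2)$ non-empty prefixes. We have $N(\emptyset)=1$, and $N(\tilde\beta)=|o(\alpha)|$ for $(\alpha,\beta)\in\J$. By (\ref{letter}), $N(\theta a)$ equals either $N(\theta)$ or $N(\theta)+N(\tilde\beta)$ for some $\beta$. So each value of $N$ other than $1$ is a sum of two smaller values, and the $j$-th smallest value is at most $2^{j-1}$.
\end{proof}

\begin{lemma}\label{lazy}
Let $\J$ be terminating, $w\neq\emptyset$ and $x\in X$. Let $\theta a$, with $a$ a letter, be the shortest prefix of $t_w(x)$ such that $|o(\theta a)|\geq|w|$. Put $\alpha=\rho(\theta)a$ and $p=|w|-|o(\theta)|$. Then $\alpha\in\J_1$, $1\leq p\leq|o(\alpha)|$, and
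$$ \theta a\xrightarrow{w}\alpha^{(p)}, \qquad \alpha^{(p)}\prec x, \qquad o(\theta)o(\alpha)\prec w\psi(x). $$
\end{lemma}
\begin{proof}
The prefix exists, since a step shortens a word by at most $\ell$ letters and $Q$ is finite. By (\ref{letter}) and minimality, $\alpha$ is not irreducible, so $\alpha\in\J_1$. The word $o(\theta a)=o(\theta)o(\alpha)$ is a prefix of $\psi(t_w(x))=w\psi(x)$, by (\ref{step}). Hence the first $|w|$ steps from $\theta a$ print $w$. They lead to $\alpha^{(p)}$, which is therefore a prefix of $f^{|w|}(t_w(x))=x$.
\end{proof}

For terminating $\J$, we write $x\equiv y$ if $x$ and $y$ have the same prefixes among the words $\alpha^{(p)}$, $0\leq p<|o(\alpha)|$. Such points have the same prefix in $\J_1$. Hence they have the same prefixes in $Q$, and so among all the words $\alpha^{(p)}$. Points which agree in the first $d$ letters are equivalent, and so the classes are clopen.

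\begin{lemma}\label{classes}
Let $\J$ be terminating and $w\in W_n$.
\begin{enumerate}
\item If $x,y$ agree in the first $m+d$ letters, then $t_w(x),t_w(y)$ agree in the first $m$ letters.
\item The relation $\equiv$ has at most $M$ classes, and $x\equiv y$ implies $t_w(x)\equiv t_w(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. This follows from Lemma \ref{lazy} and (\ref{step}), since $|\alpha^{(p)}|\leq d$.

Ad 2. The class of a point is determined by its longest prefix among the at most $M$ defining words. If $\alpha^{(p)}\xrightarrow{j}\alpha^{(p+1)}$, then $\alpha^{(p)}\prec t_i(x)$ if and only if $i=j$ and $\alpha^{(p+1)}\prec x$. So each $t_i$ preserves the relation.
\end{proof}

\begin{proposition}\label{diagonal}
We have $\lambda_u(\D_n)=\D_n$ if and only if $\J$ is terminating and any two points with the same image under $\psi$ have the same prefix in $\J_1$. In that case, $t_w(X)$ lies in a single class whenever $|w|\geq M$, and
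\begin{equation}\label{depth}
P_q\in\lambda_u(\D_n^M)\ \text{ for }q\in Q, \qquad P_\xi\in\lambda_u(\D_n^{|\xi|L+M})\ \text{ for }\xi\in W_n.
\end{equation}
\end{proposition}
\begin{proof}
The conditions are necessary by Lemma \ref{terminate}. If they hold, then the compact sets $\psi(\alpha X)$, $\alpha\in\J_1$, partition $X$. So they are clopen, and $P_\alpha\in\lambda_u(\D_n)$. Hence $\lambda_u(\D_n)$ contains $P_q$ for all $q\in Q$, and then it contains
$$ P_\xi=T_{o(\xi)}P_{\rho(\xi)}T_{o(\xi)}^* $$
for all $\xi\in W_n$.

If $\psi$ is a homeomorphism, then the diameter of $t_w(X)=\psi^{-1}(wX)$ tends to $0$ as $|w|\to\infty$. Lemma \ref{definite}, applied to the action of the maps $t_i$ on the classes, shows that $t_w(X)$ lies in one class for $|w|\geq M$. This gives the first part of (\ref{depth}), and the displayed formula gives the second.
\end{proof}

\begin{example}\label{counter}
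Let $u\in\SS_5$ interchange the prefixes $2\leftrightarrow13$ and $34\leftrightarrow125$, and fix everything else. Then $T_4=S_4$, $T_5=S_5$, and
$$ S_{13}=T_2,\quad S_{125}=T_3T_4,\quad S_{34}=T_1^2T_3T_5,\quad S_3=T_3(1-P_4)+S_{34}S_4^*,\quad S_2=T_1S_3. $$
So $u$ lies in the range of $\lambda_u$, and $\lambda_u$ is an automorphism. However, the graph $\Gamma_u$ of \cite[Section 3]{CHS}, built from the shortest presentation of $u$, contains the closed path
$$ \{2\}\longrightarrow\{31,32,33,34,35\}\longrightarrow\{2\}, $$
with both edges labelled $1$. Thus the condition in \cite[Theorem 3.7]{CHS} is not necessary. The reason is that $\Gamma_u$ records the step $34\to25$ as an edge into $\{2\}$, and forgets the letter $5$.
\end{example}

\section{The invertibility}

In this section, we determine when $\lambda_u$ is an automorphism of $\O_n$. For terminating $\J$, we define a {\bf finite directed graph} $\Theta_u$. Its vertices are the pairs $(p,q)$ of distinct elements of $Q$. For each letter $a$ with $\rho(pa)\neq\rho(qa)$, there is an edge labelled $a$ from $(p,q)$ to $(\rho(pa),\rho(qa))$. By Lemma \ref{reduce}, this graph can be constructed in polynomial time.

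\begin{theorem}\label{criterion}
Let $u\in\SS_n$. Then $\lambda_u$ is an automorphism of $\O_n$ if and only if $\lambda_u(\D_n)=\D_n$ and $\Theta_u$ has no closed paths. In that case $\lambda_u^{-1}=\lambda_{u'}$, where
\begin{equation}\label{inverse}
u'=\sum_{a=1}^n\ \sum_{\mu\in W_n^{c-1}}\ \sum_{\substack{\nu\in W_n^M\\ t_\nu(X)\subseteq\rho(\mu)X}}S_{o(a\mu)\nu}\,S_{a\,o(\mu)\nu}^*,
\end{equation}
and all multi-indices in this sum have length at most $r4^r$.
\end{theorem}
\begin{proof}
Suppose that the two conditions hold. Then $\rho(p\mu)$ does not depend on $p\in Q$ when $\mu$ is long enough. By Lemma \ref{definite}, this is already so for $|\mu|=c-1$. For such $\mu$ and any letter $a$ we get $\rho(a\mu)=\rho(\rho(a)\mu)=\rho(\mu)$, and hence
\begin{equation}\label{generators}
S_a=\sum_{\mu\in W_n^{c-1}}S_{a\mu}S_\mu^*=\sum_{\mu\in W_n^{c-1}}T_{o(a\mu)}P_{\rho(\mu)}T_{o(\mu)}^*.
\end{equation}
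By (\ref{depth}), $P_{\rho(\mu)}$ is the sum of the projections $T_\nu T_\nu^*$ with $\nu$ as in (\ref{inverse}). Thus $\lambda_u$ is onto, and $u'=\sum_a\lambda_u^{-1}(S_a)S_a^*$ is given by (\ref{inverse}). The multi-indices have length at most $cL+M\leq2rL\leq r4^r$.

Conversely, let $\lambda_u$ be an automorphism. Then $\lambda_u(\D_n)$ is a MASA contained in $\D_n$, and so equal to it. In particular, $\J$ is terminating. Suppose that $\Theta_u$ has a closed path at $(p,q)$ with label $\mu$. Then $\rho(p\mu^m)=p$ and $\rho(q\mu^m)=q$ for all $m$. Represent $\O_n$ on $\ell^2(X\times\Zb)$ by $S_ae_{(x,k)}=e_{(ax,k+1)}$, and put
$$ \hat f(\alpha x,k)=(\tilde\beta x,\,k-|\alpha|+|\tilde\beta|), \qquad (\alpha,\beta)\in\J. $$
Call two elements of $X\times\Zb$ related if their forward orbits under $\hat f$ meet. Each class of this equivalence relation spans a subspace invariant under all $T_i$ and $T_i^*$, and hence under $\lambda_u(\O_n)=\O_n$. Applying $S_qS_p^*$, we see that
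$$ \hat f^{\,j}(p\mu^\infty,|p|)=\hat f^{\,k}(q\mu^\infty,|q|) $$
for some $j,k$. For large $m$, the word $p\mu^m$ admits $j$ steps, leading to a word $\xi$, and $q\mu^m$ admits $k$ steps, leading to a word $\xi'$. The last equality then reads
$$ (\xi\mu^\infty,\,|\xi|-m|\mu|)=(\xi'\mu^\infty,\,|\xi'|-m|\mu|). $$
Thus $\xi=\xi'$ and $p=\rho(\xi)=\rho(\xi')=q$, a contradiction.
\end{proof}

\begin{example}
For the unitary $u=S_{11}S_{121}^*+S_{121}S_{11}^*+P_{122}+P_2$ of \cite[Section 5]{CHS}, we have $Q=\{\emptyset,1,12\}$. Here $\rho(q1)=1$ and $\rho(q22)=\emptyset$ for all $q\in Q$. So every edge of $\Theta_u$ is labelled $2$, and there is no path of length two.
\end{example}

\section{The action of compressed words}

In this section, we show how to compute with $t_w$ when $w$ is a compressed word. We assume throughout that $\J$ is terminating. By ``compute'' we always mean ``compute in polynomial time''.

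For a finite set $\K$ of words, let $\pi_\K(x)$ be the set of those words in $\K$ which are prefixes of $x$. This set is determined by its longest element, so $\pi_\K$ takes at most $|\K|+1$ values.

\begin{lemma}\label{iterate}
Let $F$ be the map of a given table, and let $x$ be an ultimately periodic point. Given $\K$, $m$ and an exponent $N$, one can compute a program for the sequence $(\pi_\K(F^k(x)))_{0\leq k\leq N}$, and the first $m$ letters of $F^N(x)$.
\end{lemma}
\begin{proof}
Split the rules until no left side is a proper prefix of a word in $\K$. Then the rule which applies to a point determines its value of $\pi_\K$. Let $x=\zeta\nu^\infty$, and reduce $\zeta,\zeta\nu,\zeta\nu^2,\ldots$ letter by letter, using Lemma \ref{reduce}. After polynomially many letters, either we meet a left side with an infinite reduction, or two of these words reduce to the same irreducible word. In both cases we obtain programs for $v,w$ such that $vw^\infty$ is the sequence of rules applied to $x$. This gives the first claim. If a prefix $\theta$ of $F^N(x)$ is known, then the first claim with $\K=\{\theta1,\ldots,\theta n\}$ yields the next letter.
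\end{proof}

In particular, one can compute any $\alpha^{(p)}$, since it is the longest common prefix of $f^p(\alpha1^\infty)$ and $f^p(\alpha2^\infty)$.

The map $t_w$ need not have a small table. The obstruction is periodicity at the end of $w$. We call a non-empty word {\em plain} if it has no suffix of the form $z^4$, $z\neq\emptyset$.

\begin{lemma}\label{plain}
Let $w$ be a non-empty compressed word.
\begin{enumerate}
\item One can compute a factorization of $w$ into at most $2+\log_2|w|$ powers of plain words.
\item If $w$ is primitive, then one can compute a factorization $w=w'w''$ with $w'\neq\emptyset$ and $w''w'$ plain.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. If $w$ is not plain, let $z^4$ be the shortest fourth power which is a suffix of $w$. Then $z$ is primitive and plain. Write $w=vz^k$, where $v$ ends with $z^3$ but not with $z^4$, and continue with $v$ in place of $w$.

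We claim that the next root $y$, if there is one, has $|y|>2|z|$. If $4|y|\leq3|z|$, then $y^4$ is a suffix of $z^3$ and hence of $w$, against the choice of $z$. So $z^3$ is a suffix of $y^4$. If $|y|\leq2|z|$, then the theorem of Fine and Wilf, applied to $z^3$, gives $y=z$, against the choice of $v$. This proves the claim and the bound on the number of factors.

To find $z$, let $|z|\leq2^j<2|z|$, and let $\theta$ be the suffix of $w$ of length $2^j$. Then $\theta$ also occurs $|z|$ places further left. It does not occur $p$ places further left with $0<p<|z|$, for then the suffix of length $2^j+p$ would have periods $p$ and $|z|$, and $z$ would not be primitive. So the last but one occurrence of $\theta$ gives a single candidate for each $j$, which we check by an equality test. The exponent $k$ is found by binary search.

Ad 2. Apply this process to $w^{2|w|+4}$. While at least $4|w|$ letters remain, the root $z$ has $|z|\leq|w|$. If $|z|<|w|$, then fewer than $2|w|$ letters are removed, by the theorem of Fine and Wilf and primitivity of $w$. This happens fewer than $|w|$ times. So some root has length $|w|$, and it is a plain cyclic shift of $w$.
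\end{proof}

For a non-empty word $v$, let $\Omega(v)$ be the set of all $\alpha^{(p)}$, $p\geq1$, such that $v$ ends with the first $p$ letters of $o(\alpha)$. By Lemma \ref{lazy}, every point has a prefix $\eta\in\Omega(v)$ such that $\xi\xrightarrow{v}\eta$ for some $\xi$.

\begin{lemma}\label{overlap}
If $v$ is a plain compressed word, then $\Omega(v)$ has at most $4r(1+\log_2L)$ elements, and one can compute it.
\end{lemma}
\begin{proof}
Fix $\alpha$ and $j$ with $2^j\leq|v|$, and consider the relevant $p$ with $2^j\leq p<2^{j+1}$. Each of them is the end of an occurrence in $o(\alpha)$ of the suffix $\theta$ of $v$ of length $2^j$. Since $\theta$ is plain, its occurrences are more than $2^j/4$ apart. So there are at most four candidates for $p$. We find them by pattern matching and check them by equality tests.
\end{proof}

An {\em $m$-table} for a word $v$ is a table whose map $F$ is such that $F(x)$ and $t_v(x)$ agree in the first $m$ letters, for every $x\in X$.

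\begin{proposition}\label{evaluate}
Given a compressed word $w$, an ultimately periodic point $x$ and $m$, one can compute the first $m$ letters of $t_w(x)$. If $w$ is plain, then one can compute an $m$-table for $w$.
\end{proposition}
\begin{proof}
We use two constructions in turn.

(a) {\em From tables to values.} Let $v=z_1^{k_1}\cdots z_e^{k_e}$, and suppose that we have $(m+d)$-tables for the words $z_i$, with maps $F_i$. Starting from $x$, apply $F_e^{k_e},\ldots,F_1^{k_1}$ successively by Lemma \ref{iterate}. After each power, keep the first $m+d$ letters and continue them by $1^\infty$. Each single use of $F_i$ instead of $t_{z_i}$, and each truncation, changes the current point only beyond its first $m+d$ letters. By Lemma \ref{classes}, this does not affect the first $m$ letters of its image under the whole remaining part of $t_v$. So we obtain the first $m$ letters of $t_v(x)$.

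(b) {\em From values to tables.} Let $v$ be plain, and suppose that we can compute the first $m$ letters of $t_v$ at ultimately periodic points. Starting from the single letters, split the left sides until none is a proper prefix of a word in $\Omega(v)$. For each resulting left side $\eta$ there is a word $\xi$ with $t_v(\eta x)=\xi x$ for all $x$, by (\ref{step}) and the remark before Lemma \ref{overlap}. Let $\xi'$ be the prefix of $\xi$ of length $\min(m,|\xi|)$. We find it by comparing the first $m$ letters of $t_v(\eta1^\infty)$ and $t_v(\eta2^\infty)$. The rules $\eta\to\xi'$ form an $m$-table for $v$. By Lemmas \ref{terminate} and \ref{overlap}, its size is bounded by a polynomial in $r$ and $m$ alone.

Now let $w_1,\ldots,w_s=w$ be the lines of the program. Write each $w_j$ as a product of at most $s+1$ powers of plain words, and put $m_j=m+(s-j+1)d$. We compute $m_j$-tables for these plain factors of $w_j$, by induction on $j$. If $w_j$ is a letter, then $\J$ provides an exact table. Otherwise, each such factor is a concatenation of at most $2s$ earlier lines. So it is a product of at most $2s(s+1)$ powers of words for which $(m_j+d)$-tables are known, and we apply (a) and (b). At the end, (a) gives the first claim, and then (b) gives the second.
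\end{proof}

\begin{proposition}\label{sequence}
Let $z$ be a primitive compressed word, let $x$ be an ultimately periodic point, and let $\K$ be a given set of words of length at most $d$. Given an exponent $N$, one can compute a program for the sequence $(\pi_\K(t_z^k(x)))_{1\leq k\leq N}$.
\end{proposition}
\begin{proof}
Write $z=z'z''$ with $z'\neq\emptyset$ and $z''z'$ plain. Then $z'$ is plain too, and $t_z^k=t_{z'}\circ t_{z''z'}^{k-1}\circ t_{z''}$. Compute a $d$-table for $z'$, with map $G$, a $2d$-table for $z''z'$, with map $F$, and an ultimately periodic point $y$ which agrees with $t_{z''}(x)$ in the first $2d$ letters. As in (a) above, $t_z^k(x)$ and $G(F^{k-1}(y))$ agree in the first $d$ letters. Let $\K'$ consist of the words $\eta$ and $\eta\mu$, where $\eta\to\xi$ is a rule of $G$ and $\xi\mu\in\K$. Then $\pi_\K\circ G$ is an explicit function of $\pi_{\K'}$, and Lemma \ref{iterate} applies to $F$, $y$ and $\K'$.
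\end{proof}

We end this section with a test for periodic words.

\begin{lemma}\label{periodic}
Let $v\neq\emptyset$ and $k=dL+M$. Consider the points $t_v^j(\eta1^\infty)$, where $\eta\in\Omega(v)$ and $j\in\{k,k+1\}$.
\begin{enumerate}
\item If $\psi$ is injective, then all these points agree in the first $d$ letters.
\item If they agree in the first $d$ letters, then $v^\infty$ has exactly one preimage under $\psi$, and it is equivalent to these points.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. The points lie in $t_v^k(X)$. By (\ref{depth}), each cylinder of length $d$ is a union of sets $t_w(X)$ with $|w|=k$.

Ad 2. Let $Z$ be the common class of these points. Then $t_v(Z)\subseteq Z$, so $t_v^j(\eta1^\infty)\in Z$ for all $j\geq k$ and $\eta\in\Omega(v)$. Let $\psi(x)=v^\infty$. Given a prefix $\theta$ of $x$, take the least $j$ with $j|v|>|o(\theta)|$. Apply Lemma \ref{lazy} to the word $v^j$ and the point $f^{j|v|}(x)$. We obtain a prefix $\xi$ of $x$, longer than $\theta$, with
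$$ \xi\xrightarrow{v^j}\eta=\alpha^{(p)}, \qquad p\leq j|v|-|o(\theta)|\leq|v|. $$
Thus $\eta\in\Omega(v)$. If $\theta$ is long enough, then $x\equiv\xi1^\infty=t_v^j(\eta1^\infty)\in Z$. So all preimages of $v^\infty$ lie in $Z$.

If also $\psi(x')=v^\infty$, then $f^{j|v|}(x')\equiv f^{j|v|}(x)$, since both points are preimages of $v^\infty$. Hence $f^{j|v|}(x')$ begins with $\eta$, and $x'$ begins with $\xi$. As $\theta$ was arbitrary, $x'=x$.
\end{proof}

\section{The algorithm}

In this section, we prove the main theorem. By Proposition \ref{diagonal}, the issue is whether all long words act as constants on the classes of $\equiv$. There may be exponentially many classes. We will cut infinite words into pieces in such a way that only polynomially many of the words $\alpha^{(p)}$ matter at the cuts. We assume that $\J$ is terminating, up to the statement of Theorem \ref{main}.

We use the following result of Je\.z, \cite{J1}, in the form given by I, \cite[Theorem 2 and its proof]{I}.

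\begin{theorem}\label{recompression}
For a compressed word $g$, there is a sequence of words $g=g_0,g_1,\ldots,g_H$, with $g_H$ a single symbol, produced by rounds of the following form.
\begin{description}
\item[$h$ odd.] Each maximal block $A^k$ in $g_{h-1}$, with $A$ a symbol and $k\geq2$, is replaced by a new symbol depending only on $(A,k,h)$.
\item[$h$ even.] The symbols are divided into left and right ones. Each factor $AB$ of $g_{h-1}$, with $A$ left and $B$ right, is replaced by a new symbol depending only on $(A,B,h)$.
\end{description}
The number $H$ and the number of symbols are bounded by a polynomial in the size of the program. The list of the new symbols of each round, with their definitions, can be computed in polynomial time.
\end{theorem}

We apply this theorem to the concatenation $g$ of the word $11$ and of all the words $o(\alpha)$, $\alpha\in\J_1$. The letters $1,\ldots,n$ and the new symbols are called {\em listed}. Each symbol stands for a word over $\{1,\ldots,n\}$, its {\em value}. Let $\Pi_h$ be the set of pairs $(A,B)$ of adjacent symbols of $g_{h-1}$ which are merged in round $h$.

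We now {\em parse} an arbitrary finite or right infinite word by the same rounds. In round $h$, we merge adjacent symbols $A,B$ whenever $(A,B)\in\Pi_h$. For even $h$, the groups so formed are pairs with listed symbols. For odd $h$, they are blocks $A^k$ with $(A,A)\in\Pi_h$ and $2\leq k\leq\infty$. A block which has no listed symbol in round $h$ is replaced by an {\em inert} symbol, which is never merged again.

Positions in a word are the gaps between its letters, together with its ends. A position is an {\em $h$-cut} if it is not interior to a symbol after round $h$. Induction on $h$ gives the first of the following facts, and the second follows from it.
\begin{description}
\item[(C1)] The junction in a concatenation $v\omega$ is an $h$-cut if and only if, for each $j\leq h$, the last symbol of $v$ and the first symbol of $\omega$ after $j-1$ rounds do not form a pair in $\Pi_j$. Here $v$ and $\omega$ are parsed on their own. In that case, the first $h$ rounds parse $v\omega$ by parsing $v$ and $\omega$ separately.
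\item[(C2)] If two words have a common factor whose ends are $h$-cuts in both, then they have the same $h$-cuts in this factor, and the same $(h+1)$-cuts in its interior.
\end{description}

The $H$-cuts divide a word into {\em tokens}. A token is the value of a listed symbol or of an inert one. The inert blocks $A^k$ with fixed $A$ and $h$ form a {\em family}. Its tokens are the words $z^k$, where $z$ is the value of $A$, called the {\em base}, and $2\leq k\leq\infty$, except for the listed exponents. The latter are at most $|g|$.

Each of these words, parsed on its own, does become the corresponding single symbol. For listed symbols this is clear from (C1). For a family, $AA$ occurs in $g_{h-1}$, so $z^k$ becomes $A^k$ after $h-1$ rounds, again by (C1). For example, $1^\infty$ is a single token, since $g$ begins with $11$.

The {\em kind} of a token is its listed symbol or its family. There are polynomially many kinds. The kind determines the first and the last symbol of the token after each round, unless these are inert. So if $w$ is a finite token and $\omega\in X$, then (C1) lets us decide whether $w$ is the first token of $w\omega$ from the kinds of $w$ and of the first token of $\omega$.

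\begin{lemma}\label{parsing}
Let $\omega\in X$.
\begin{enumerate}
\item If $\omega$ has finitely many tokens, then so does $w\omega$ for each $w\in W_n$.
\item The base of each family is primitive.
\item If $\omega$ has infinitely many tokens, then all points near $\omega$ have the same first token as $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C2) and induction on $h$, the words $\omega$ and $w\omega$, aligned in the obvious way, have the same $h$-cuts up to finitely many. This gives part 1. If $z$ is the base of a family from round $h$, then the $(h-1)$-cuts of $z^\infty$ are the multiples of $|z|$. If $z$ is a power of $w$, then $wz^\infty=z^\infty$, and so $|z|$ divides $|w|$. This gives part 2.

For part 3, we show by induction that each $h$-cut $p$ of $\omega$ is an $h$-cut of all nearby points. Choose an $(h-1)$-cut $p'>p$ of $\omega$. Nearby points share with $\omega$ the first $p'$ letters and the $(h-1)$-cut $p'$, and (C2) applies. Now take for $p$ the end of the first token, and use (C1).
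\end{proof}

The next lemma is a variant of the popped sequences of \cite[Section 3.2]{I}.

\begin{lemma}\label{popped}
For a non-empty factor $v$ of $g$, one can compute a set $K(v)\subseteq\{0,\ldots,|v|\}$, containing $0$ and having at most $2H$ elements, with the following properties.
\begin{enumerate}
\item If an $H$-cut of a word $\omega$ lies in an occurrence of $v$, ends included, then its distance from the beginning of this occurrence belongs to $K(v)$.
\item Let $v=v'v''$ with $|v'|\in K(v)$, and let $v''\prec\omega$. If $j\leq|v''|$ is an $H$-cut of $\omega$, then $|v'|+j\in K(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ occupy the interval $[a_0,b_0]$ in $g$. Let $a_{h+1}$ and $b_{h+1}$ be the first and the last $(h+1)$-cut of $g$ in the open interval $(a_h,b_h)$, for as long as there is such a cut. The last index is smaller than $H$. These positions are computed by descending through the definitions of the symbols. Let $K(v)$ consist of all the numbers $a_h-a_0$ and $b_h-a_0$.

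Ad 1. Number the positions of $\omega$ so that the occurrence occupies $[a_0,b_0]$, and consider the following statement.
\begin{description}
\item[$(*_h)$] The positions $a_h,b_h$ are $h$-cuts of $\omega$, and each $h$-cut of $\omega$ in $[a_0,b_0]\setminus(a_h,b_h)$ is some $a_j$ or $b_j$ with $j\leq h$.
\end{description}
It is true for $h=0$. If it is true for $h$, then $\omega$ and $g$ have the same $(h+1)$-cuts in $(a_h,b_h)$, by (C2). This gives $(*_{h+1})$ or, if $h$ is the last index, the claim.

Ad 2. Place $v'\omega$ so that it begins at $a_0$. The junction is then $a_h$ or $b_h$ for some $h$, and $(*_h)$ holds for $v'\omega$. So the junction is an $h$-cut, and from there on $\omega$ and $v'\omega$ have the same $h$-cuts, by (C1). If the junction is $b_h$, we are done. If it is $a_h$, then $(*_h)$ holds for $\omega$, and the induction continues as before.
\end{proof}

We put
$$ \K=\{\alpha^{(p)}:\alpha\in\J_1,\ p\in K(o(\alpha))\}, \qquad \pi=\pi_\K. $$
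The set $\K$ contains $\J_1$ and can be computed in polynomial time, and $\pi(x)$ depends only on the class of $x$. The {\em state} $[x]$ of a point $x$ is the pair formed by $\pi(x)$ and the kind of the first token of $\psi(x)$. We refer to the latter as the kind of the state. There are polynomially many states. A finite token $w$ is {\em admissible} for $x$ if it is the first token of $w\psi(x)$. This depends only on the kinds of $w$ and $[x]$.

\begin{lemma}\label{transition}
If $[x]=[y]$ and $w$ is admissible for $x$, then $[t_w(x)]=[t_w(y)]$.
\end{lemma}
\begin{proof}
Both states have the kind of $w$. By symmetry, it suffices to show that each $\xi\in\K$ with $\xi\prec t_w(x)$ is a prefix of $t_w(y)$. Take $\theta a\xrightarrow{w}\alpha^{(p)}$ as in Lemma \ref{lazy}, and note that $|w|$ is an $H$-cut of $w\psi(x)$.

Suppose that $\xi\prec\theta a$. The cut $|w|$ lies at distance $p$ from the beginning of an occurrence of $o(\alpha)$. So $\alpha^{(p)}\in\K$, by part 1 of Lemma \ref{popped}. Being a prefix of $x$, this word is a prefix of $y$. Hence $\theta a\prec t_w(y)$, by (\ref{step}).

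Otherwise $\theta a\prec\xi$, and so $\xi\xrightarrow{w}\eta$ for some $\eta\prec x$. Write $\xi=\alpha_0^{(j)}$ with $\alpha_0\in\J_1$ and $j\in K(o(\alpha_0))$. The word $o(\xi)$ is $o(\alpha_0)$ without its first $j$ letters, and it is a prefix of $w\psi(x)$. By part 2 of Lemma \ref{popped}, $\eta=\alpha_0^{(j+|w|)}$ belongs to $\K$. Hence $\eta\prec y$ and $\xi\prec t_w(y)$.
\end{proof}

Thus we may write $w\cdot[x]=[t_w(x)]$ for admissible $w$.

\begin{theorem}\label{main}
There is a deterministic algorithm which, given $n$ and a unitary $u\in\SS_n$ presented as a sum of $r$ words, decides in time polynomial in $r$ whether $\lambda_u|_{\D_n}$ is an automorphism of $\D_n$, and whether $\lambda_u$ is an automorphism of $\O_n$.
\end{theorem}
\begin{proof}
By Theorem \ref{criterion}, it suffices to decide if $\psi$ is injective. We perform four tests in turn, and we answer no as soon as one fails.

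\smallskip
{\bf Test 1.} We check that $\J$ is terminating, by Lemma \ref{reduce}. This is necessary by Lemma \ref{terminate}. We then compute the kinds and the set $\K$.

\smallskip
{\bf Test 2.} For each family, write its base as $z=z'z''$ with $v=z''z'$ plain, and check the necessary condition of Lemma \ref{periodic} for $v$. This takes polynomial time, by Lemmas \ref{parsing}, \ref{plain}, \ref{overlap} and Proposition \ref{evaluate}. If the test succeeds, then $z^\infty=z'v^\infty$ has a unique preimage $x_z$, and we can compute a point equivalent to $x_z$.

\smallskip
Let $X_0$ be the set of all $x$ such that $\psi(x)$ has finitely many tokens, and let $Y=\{[x]:x\in X_0\}$. The last token of such a $\psi(x)$ is $z^\infty$ for some family. So $Y$ is the smallest set which contains the states $[x_z]$ and is closed under admissible tokens.

We compute $Y$ by a search. With each state found, we store a point $\zeta1^\infty$, $|\zeta|=d$, which is equivalent to a point in that state. By Lemma \ref{classes} and Proposition \ref{evaluate}, we can then apply any one admissible token, and obtain the new state with its stored point.

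An admissible family with base $z$ is treated as a whole. For any two points $x,y$, the pair of classes of $t_z^k(x)$ and $t_z^k(y)$ evolves by iterating a map on a set with at most $M^2$ elements. So each value which this pair takes for some $k>|g|$ is already taken for some $k$ with $|g|<k\leq|g|+M^2$. For a state $s$, Proposition \ref{sequence} provides a program for the sequence
\begin{equation}\label{family}
(z^k\cdot s)_k, \qquad 2\leq k\leq|g|+M^2,\quad k\text{ not a listed exponent}.
\end{equation}
(We cut out the polynomially many unwanted entries.) From this program we read off all the states obtained from $s$ by this family, with an exponent for each. Thus $Y$ is found in polynomial time.

\smallskip
{\bf Test 3.} We check, by inspecting $Y$, that $X_0$ meets $\alpha X$ for each $\alpha\in\J_1$. This is necessary, because $\psi(X_0)$ contains the dense set of the words $w1^\infty$. If the test succeeds, then $X_0$ is dense. Indeed, $X_0$ meets $qX$ for each $q\in Q$, and it is invariant under all $t_w$, by Lemma \ref{parsing}. So it meets every cylinder $\xi X=t_{o(\xi)}(\rho(\xi)X)$. By Lemma \ref{parsing} again, the state is constant near each point outside $X_0$. Hence
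\begin{equation}\label{allstates}
[x]\in Y\quad\text{for all }x\in X.
\end{equation}

\smallskip
{\bf Test 4.} Define equivalence relations $\approx_j$ on $Y$. Let $\approx_0$ be equality. Let $s\approx_{j+1}s'$ if $s,s'$ have the same kind and $w\cdot s\approx_jw\cdot s'$ for every admissible $w$. Thus $s\approx_js'$ means that $s,s'$ have the same kind, and that every succession of $j$ admissible tokens takes them to the same state. These relations increase and each determines the next, so they are constant from $j=|Y|$ on.

To compute $\approx_{j+1}$ from $\approx_j$, we treat the listed tokens one at a time. For a family, we take the sequences (\ref{family}) for $s$ and $s'$, replace each entry by its $\approx_j$-class, and test the two compressed words for equality. As noted above, larger exponents give no new pairs of states. So all the relations are found in polynomial time.

We check that any two states of the same kind are related by $\approx_{|Y|}$. This is necessary, because if $\psi$ is injective then they are related by $\approx_M$, by Proposition \ref{diagonal}.

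\smallskip
Suppose that all four tests succeed, and let $\psi(x)=\psi(y)$. If this word has finitely many tokens, then it has the form $wz^\infty$ with $z$ the base of a family, and $x=t_w(x_z)=y$. Otherwise, let $w$ be the product of its first $|Y|$ tokens, and write $x=t_w(x')$, $y=t_w(y')$. The states $[x']$ and $[y']$ lie in $Y$ by (\ref{allstates}), and they have the same kind. By (C1), the tokens of $w$ are successively admissible, from right to left. So Test 4 gives $[x]=[y]$. In both cases, $x$ and $y$ have the same prefix in $\J_1$. Hence $\psi$ is injective, by Proposition \ref{diagonal}.
\end{proof}

The number of terms in (\ref{inverse}) can be doubly exponential in $r$. The proof above shows that one exponential is enough.

\begin{corollary}
If $\lambda_u$ is an automorphism, then $\lambda_u^{-1}$ is induced by a sum of at most $2^{r^{O(1)}}$ words.
\end{corollary}
\begin{proof}
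Call $w$ undecided if $t_w(X)$ is not contained in a single cylinder $\alpha X$, $\alpha\in\J_1$. Such a word has length less than $M$. If $w$ has $N>|Y|+H$ tokens, then $H$ applications of (C2) show that its first $N-H$ tokens are the first tokens of $w\omega$ for every $\omega$. By (\ref{allstates}) and Test 4, the state is then constant on $t_w(X)$. So an undecided word is a product of at most $|Y|+H$ tokens, each determined by its kind and its length. Hence there are at most $2^{r^{O(1)}}$ undecided words. In (\ref{inverse}) we may replace $W_n^M$ by the set of prefix-minimal words which are not undecided.
\end{proof}

\section{The lower bounds}

In this section, we fix $n\geq2$ and show that neither the complexity class in Theorem \ref{main} nor the exponential bound in Theorem \ref{criterion} can be improved.

Let $\Sigma$ be a finite set of symbols of three sorts: {\em heads}, {\em cells} and {\em markers}. Number them by $k(a)\in\{0,\ldots,|\Sigma|-1\}$ and put $Z_a=S_2^{k(a)}S_1$. These are isometries with orthogonal ranges. We extend the notation multiplicatively to words over $\Sigma$. A {\em configuration} is a head followed by a possibly empty word of cells. An {\em instruction} $\eta\to\gamma$ consists of two configurations, with $|\eta|\leq2$, and it carries a marker $e$. It takes a configuration $\eta\mu$ to $\gamma\mu$.

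Consider a finite set of instructions such that all the words $\eta$ and $e\gamma$ are distinct and none is a prefix of another. We define $v,u\in\SS_n$ by
$$ v=1+\sum\big(Z_\eta Z_{e\gamma}^*+Z_{e\gamma}Z_\eta^*-Z_\eta Z_\eta^*-Z_{e\gamma}Z_{e\gamma}^*\big), \qquad u=S_1vS_1^*+1-P_1. $$
Then $T_1=S_1v$ and $T_2=S_2$, and we have
\begin{equation}\label{gadget}
S_1vZ_a=T_1T_2^{k(a)}S_1, \qquad Z_\eta=(vZ_e)Z_\gamma.
\end{equation}
Hence, if $N$ instructions lead from $\gamma$ to $\gamma'$, then
\begin{equation}\label{run}
S_1Z_\gamma=T_wS_1Z_{\gamma'}\quad\text{for some }w\text{ with }|w|\geq N.
\end{equation}

\begin{lemma}\label{triangular}
With this notation, the following hold.
\begin{enumerate}
\item If a non-empty succession of instructions leads from a configuration to itself, then $\lambda_u(\D_n)\neq\D_n$.
\item Suppose that the heads are linearly ordered so that each left side $\eta$ leads to a configuration whose head is smaller than that of $\eta$. Then $\lambda_u\in\aut(\O_n)$.
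\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. By (\ref{run}), $\psi$ is equal to $w^\infty$ on a cylinder.

Ad 2. The set $\A=\{x\in\O_n:S_1xS_1^*\in\lambda_u(\O_n)\}$ is a $C^*$-algebra. It contains $1$, since $P_1=T_1T_1^*$, and it contains each $vZ_a$, by (\ref{gadget}). For $a\in\Sigma$, let $a\mu$ run through those words $\eta$ and $e\gamma$ which begin with $a$. Then
$$ Z_a=vZ_a\Big(1-\sum_\mu Z_\mu Z_\mu^*\Big)+\sum_\mu Z_{a\mu}Z_\mu^*. $$
If $a$ is a cell, then the sums are empty and $Z_a\in\A$. If $a$ is a head, then each $\mu$ is empty or a cell. Also, $Z_{a\mu}$ is a product of elements $vZ_e$ and of $Z_{\gamma'}$, for a configuration $\gamma'$ with a smaller head. So $Z_a\in\A$, by induction. If $a$ is a marker, then each $\mu$ is a configuration and $Z_{a\mu}=vZ_\eta\in\A$, so again $Z_a\in\A$. Thus $v\in\A$. Hence $u$, and with it each $S_i=u^*T_i$, lies in $\lambda_u(\O_n)$.
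\end{proof}

\begin{theorem}\label{long}
For all $n\geq2$ and $m\geq1$, there is a $u\in\SS_n$ with $r=O(nm)$ such that $\lambda_u$ is an automorphism, and every presentation of the unitary inducing $\lambda_u^{-1}$ contains a multi-index of length at least $2^m/(2m+6)$.
\end{theorem}
\begin{proof}
Take one marker and two cells $C,C'$, numbered $0,1,2$, and take heads $A_j,B_j$, $0\leq j\leq m$. The instructions are $A_0\to B_0$ and
$$ A_j\to A_{j-1}C, \qquad B_{j-1}C\to A_{j-1}C', \qquad B_{j-1}C'\to B_j \qquad (1\leq j\leq m). $$
By induction, $A_j$ leads to $B_j$ in $2^{j+2}-3$ steps. So Lemma \ref{triangular} applies with the order $B_m<\cdots<B_0<A_0<\cdots<A_m$, and $\lambda_u$ is an automorphism. The words interchanged by $u$ have the form $\mu2^k1\nu$, where $k\leq2m+4$ and $\mu,\nu$ are words over $\{1,2\}$ of bounded length. Together they have $O(m)$ prefixes, so $u$ has a presentation with $r=O(nm)$.

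Write $S_1Z_{A_m}=S_\xi$, so that $|\xi|\leq2m+6$. By (\ref{run}), we have $\lambda_u^{-1}(P_\xi)\leq P_w$ with $|w|\geq2^m$. Hence
\begin{equation}\label{deep}
P_\xi\notin\lambda_u(\D_n^k)\quad\text{for }k<2^m.
\end{equation}
Suppose that $\lambda_u^{-1}=\lambda_{u'}$, where all multi-indices in $u'$ have length at most $\ell'$. Then $\lambda_{u'}(S_\xi)$ is a sum of words $S_\mu S_\nu^*$ with $|\mu|\leq|\xi|\ell'$. So $\lambda_{u'}(P_\xi)\in\D_n^{|\xi|\ell'}$, as in \cite[Lemma 3.1]{CHS}, and $|\xi|\ell'\geq2^m$.
\end{proof}

\begin{remark}\label{splitting}
When $\lambda_u(\D_n)=\D_n$, the splitting algorithm of \cite[Section 4]{JSS} produces a presentation in which each $\tilde\beta$ is a prefix of a word in $\J_1$. If this presentation has $r'$ terms, then it has $L\leq r'$ and $M\leq r'^2$. For the unitaries of Theorem \ref{long}, (\ref{depth}) and (\ref{deep}) give $(2m+6)r'+r'^2\geq2^m$. So the output of that algorithm can be exponentially large.
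\end{remark}

\begin{theorem}\label{complete}
For each $n\geq2$, the problems of deciding whether $\lambda_u(\D_n)=\D_n$ and whether $\lambda_u\in\aut(\O_n)$, for $u\in\SS_n$, are $\mathsf P$-complete under logarithmic space reductions.
\end{theorem}
\begin{proof}
Both problems are in $\mathsf P$, by Theorem \ref{main}. We reduce from the circuit value problem, which is $\mathsf P$-complete, \cite{La}, using the familiar evaluation of a circuit on a stack. Let the circuit have gates $1,\ldots,m$, with output gate $m$. Each gate is a constant or the NAND of two earlier gates. Let $b_j$ be the value of gate $j$.

Take heads $A_j,B_j^0,B_j^1$, cells $C_j,C_j',C$, and a separate marker for each instruction. A constant gate $j$ gives the instruction $A_j\to B_j^{b_j}$. A gate $j$ with inputs $i,k$ gives
$$ A_j\to A_iC_j, \qquad B_i^0C_j\to B_j^1, \qquad B_i^1C_j\to A_kC_j', \qquad B_k^bC_j'\to B_j^{1-b}\quad(b=0,1). $$
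We add the instruction $B_m^0C\to A_mC$. A presentation of $u$ consists of the interchanged pairs of words, and of the pairs $(\mu,\mu)$ with $\mu$ prefix-minimal among the words comparable with none of these. It can be written down in logarithmic space.

By induction, $A_j$ leads to $B_j^{b_j}$. If $b_m=0$, then $A_mC$ leads to itself, and $\lambda_u(\D_n)\neq\D_n$. If $b_m=1$, then Lemma \ref{triangular} applies with the order
$$ B_m^1<B_m^0<B_{m-1}^1<\cdots<B_1^0<A_1<\cdots<A_m, $$
and $\lambda_u\in\aut(\O_n)$. So the same reduction serves for both problems.
\end{proof}

\section{The graph algebras}

In this section, we work in the setting of \cite{JSS}. Let $E$ be a finite graph without sinks or sources, in which every cycle has an exit. Let $u=\sum_{(\alpha,\beta)\in\J}S_\alpha S_\beta^*$ be a unitary in $C^*(E)$, where $\alpha$ and $\beta$ are paths of positive length with the same initial vertex and the same terminal vertex. It induces an injective endomorphism $\lambda_u$ which fixes the vertex projections and sends $S_e$ to $uS_e$. This endomorphism maps both the diagonal MASA $\D_E$ and the Leavitt path algebra $L_\Zb(E)$ into themselves. Let $N$ be the total size of $E$ and $\J$.

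The set $Q$, which now contains the vertices, and the reductions are defined as before. The vertices of $\Theta_u$ are now the pairs of distinct paths in $Q$ with the same terminal vertex.

\begin{theorem}\label{graphs}
The following conditions are equivalent:
\begin{enumerate}
\item $\lambda_u$ is an automorphism of $C^*(E)$;
\item $\lambda_u$ restricts to an automorphism of $L_\Zb(E)$;
\item $\lambda_u(\D_E)=\D_E$ and $\Theta_u$ has no closed paths.
\end{enumerate}
These conditions, and the condition $\lambda_u(\D_E)=\D_E$ by itself, can be decided in time polynomial in $N$.
\end{theorem}
\begin{proof}
We follow sections 2--6, with edges as letters, paths as words, and the infinite path space as $X$. Only composable paths are concatenated, and $t_w$ is defined on the paths which start at the end of $w$. In a table, the two sides of each rule end at the same vertex. We list the other changes.

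{\em Sections 2--4.} Lemma \ref{definite} is used for a finite set partitioned according to the vertices, with maps indexed by the edges. In its proof, only elements over the same vertex are compared. Each cylinder has more than one point, so the first part of Lemma \ref{terminate} holds. The proof of its second part gives $L\leq2^N$. The other arguments are unchanged. Formula (\ref{generators}) expresses each generator as a sum of products of the $T_e$ and their adjoints, so 3 implies 2. Clearly 2 implies 1, and the second half of the proof of Theorem \ref{criterion} shows that 1 implies 3.

{\em Section 5.} For each vertex $b$, fix two ultimately periodic paths $x_b,x_b'$ from $b$, of size $O(N)$, which first differ within $N$ edges. They exist because there are no sinks and every cycle has an exit. We use them in place of $1^\infty$ and $2^\infty$. If $\xi$ ends at $b$, then the first $m+N$ edges of $\xi x_b$ and $\xi x_b'$ determine the prefix of $\xi$ of length $\min(m,|\xi|)$. Accordingly, we space the numbers $m_j$ in Proposition \ref{evaluate} by $d+N$ instead of $d$. A truncated right side of a rule is continued to its original terminal vertex by a shortest path.

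{\em Section 6.} We parse words over the alphabet of edges, and $g$ need not be a path. We discard the kinds whose tokens are not paths, and we include composability in the definition of admissibility. Both can be read off from the definitions of the symbols.

The prefix $11$ of $g$ was needed only to show that $\psi(X_0)$ is dense, in Test 3. We replace it by the concatenation of the words $\nu_b^k$, where $\nu_b$ is the period of $x_b$. We double $k\geq2$ until $k>2H$. This takes polynomial time, since $H$ is bounded by a polynomial in $N$ and $\log k$. An $H$-cut of $\nu_b^\infty$ beyond position $k|\nu_b|$ would lie in $k$ occurrences of $\nu_b^k$, at distinct distances from their beginnings. Lemma \ref{popped} rules this out, so $\nu_b^\infty$ has finitely many tokens. By Lemma \ref{parsing}, so does each path $wx_b$, and these paths are dense in $X$.
\end{proof}

\end{document}
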